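\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\ip}[2]{\left\langle #1\,|\,#2\right\rangle}
\newcommand{\ltworn}{L^{2}(\mathbb{R}^n)}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Zn}{\mathbb{Z}^n}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title[Local trace function for real dilations]{The Local Trace Function of Wavelets with Real Dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
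For an integer dilation, Dutkay computed the local trace function of the space $V_0$ of negative dilates of a semi-orthogonal wavelet. He deduced equations for the scaling functions, and the equality of the dimension and multiplicity functions. We determine all real expansive matrices $A$ to which these results extend: they are those for which no orbit of $A^*$ leaves $\Zn$ and later returns. A rational matrix can violate this condition, but another lattice then takes the place of $\Zn$. We also find all possible invariance groups of $V_0$, and we show that a shift invariant $V_0$ always has the multiplicity function of a wavelet set. Finally, the Bownik--Rzeszotnik--Speegle characterization of multiplicity functions fails for every rational dilation that is not an integer matrix.
\end{abstract}
\maketitle
\tableofcontents

\section{\label{intro}Introduction}
The negative dilates of a wavelet $\Psi$ span a closed subspace $V_0$ of $\ltworn$, and much of the structure theory of wavelets is a study of this space. When the dilation matrix $A$ has integer entries, $V_0$ is shift invariant and can be analyzed fiber by fiber. Dutkay \cite{Dut} did this with the local trace function. For a semi-orthogonal wavelet he computed the local trace function of $V_0$ and characterized the scaling functions by a system of equations \cite[Theorems 6.2 and 6.4]{Dut}. He also recovered Weber's theorem that the dimension function $D_\Psi$ equals the multiplicity function of $V_0$ (\cite{Web}; see also \cite{B}, \cite{RS}).

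Here $A$ is an arbitrary real expansive matrix, and $B=A^*$. Our main result (theorem \ref{main}) gives the exact range of this theory. Every orthonormal wavelet has scaling functions if and only if every orthonormal wavelet has an integer valued dimension function, and this happens if and only if
\begin{equation}\label{noreturn}
k\in\Zn\ \text{ and }\ B^rk\in\Zn\quad\Longrightarrow\quad B^ik\in\Zn\ \text{ for }0<i<r.
\end{equation}
Under \eqref{noreturn}, all three results of \cite{Dut} extend, with formulas that reduce to the original ones for integer $A$. The equations for the scaling functions need no semi-orthogonality (theorem \ref{scaling}), while the equality of the dimension and multiplicity functions is equivalent to it (theorem \ref{trace}). Condition \eqref{noreturn} fails for some rational $2\times2$ matrices. However, for each rational $A$ there is a lattice over which the theory holds for all wavelets (corollary \ref{rational}). In fact we determine every group that occurs as the group of translations preserving $V_0$ (theorem \ref{groups}).

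Bownik and Speegle \cite{BS} introduced the dimension function for real dilations and studied it in dimension one. Bownik and Hoover \cite{BH} treated rational matrices under the assumption that $V_0$ is shift invariant. They obtained the formula for the multiplicity function in that case, together with necessary conditions modelled on those which, by Bownik, Rzeszotnik and Speegle \cite{BRS}, characterize it for integer $A$. They also showed that the usual construction of a wavelet set from a multiplicity function can break down. We prove that the wavelet set exists nevertheless, for every real $A$ (theorem \ref{msf}). On the other hand, the conditions of \cite{BRS} are insufficient for every non-integer rational $A$ (theorem \ref{counter}). This last theorem concerns wavelets with sufficiently many generators; it does not cover a single generator.

Section \ref{gramian} attaches a dual Gramian to the negative dilates without assuming any invariance. Section \ref{invariance} describes its support, and section \ref{local} contains the main theorem. Sections \ref{multiplicity} and \ref{consistency} deal with multiplicity functions.

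We first fix the notation and state the three known theorems that we use. The Fourier transform is
$$\widehat f(\xi)=\int_{\Rn}f(x)e^{-2\pi i\ip{x}{\xi}}\,dx,$$
so the factors $2\pi$ of \cite{Dut} disappear. All eigenvalues of $A$ have modulus greater than $1$. We put $b=|\det A|$ and fix an open ellipsoid $\Omega$, centered at $0$, with $\overline\Omega\subset B\Omega$. Let $T_xf=f(\cdot-x)$ and $D_Af=b^{1/2}f(A\,\cdot)$. The frame operator of a Bessel family $(e_i)$ is $f\mapsto\sum_i\ip{f}{e_i}e_i$. The family is a normalized tight frame (NTF) for a closed subspace $V$ exactly when its frame operator is the projection $P_V$.

\begin{definition}
A finite family $\Psi\subset\ltworn$ is a NTF wavelet (an orthonormal wavelet) if $\{D_A^jT_k\psi\,|\,j\in\mathbb Z,k\in\Zn,\psi\in\Psi\}$ is a NTF (an orthonormal basis) for $\ltworn$. Let
$$W_j=\overline{\operatorname{span}}\{D_A^jT_k\psi\,|\,k\in\Zn,\psi\in\Psi\},\qquad V_0=\overline{\operatorname{span}}\bigcup_{j<0}W_j.$$
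A NTF wavelet is semi-orthogonal if the spaces $W_j$ are mutually orthogonal.
\end{definition}

For $E\subset\Rn$ let $E^*=\{x\,|\,\ip{x}{\alpha}\in\mathbb Z\text{ for all }\alpha\in E\}$. Lattices have full rank. A lattice $\Gamma$ has covolume $|\Gamma|$ and dual lattice $\Gamma^*$. A closed subspace $V$ is $\Gamma$-invariant if $T_\gamma V=V$ for $\gamma\in\Gamma$, and shift invariant if this holds for $\Gamma=\Zn$. A countable family $\Phi$ is a NTF generator for $V$ if $\{T_\gamma\varphi\,|\,\gamma\in\Gamma,\varphi\in\Phi\}$ is a NTF for $V$. Put $\mathcal Tf(\xi)=(\widehat f(\xi+\lambda))_{\lambda\in\Gamma^*}$. Up to a linear change of variables, the next theorem is in \cite{Bo}; see also \cite[Theorems 1.3, 2.2 and 2.8]{Dut}.

\begin{theorem}\label{fibers}
Every $\Gamma$-invariant space $V$ has a range function: an a.e.\ unique measurable family of closed subspaces $J(\xi)\subset l^2(\Gamma^*)$ with $V=\{f\,|\,\mathcal Tf(\xi)\in J(\xi)\text{ a.e.}\}$. It also has a NTF generator $\Phi$, and for any such $\Phi$ the vectors $|\Gamma|^{-1/2}\mathcal T\varphi(\xi)$ form a NTF for $J(\xi)$, for a.e.\ $\xi$. If the $\Gamma$-translates of a countable family $\Phi$ form a Bessel family, then $\sum_{\varphi\in\Phi}|\widehat\varphi|^2$ is bounded.
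\end{theorem}

We identify $J(\xi)$ with its projection. For a positive operator $T$ on $l^2(\Gamma^*)$, the local trace function is $\tau^\Gamma_{V,T}(\xi)=\Trace(TJ(\xi))$. For $T=I$ it is the multiplicity function $\dim^\Gamma_V(\xi)=\dim J(\xi)$.

For a finite $\Psi$, $j\in\mathbb Z$ and $\alpha\in\Rn$, put
\begin{equation}\label{Gj}
G^j_\alpha(\xi)=\chi_{\Zn}(B^j\alpha)\sum_{\psi\in\Psi}\widehat\psi(B^j\xi)\,\overline{\widehat\psi(B^j(\xi+\alpha))}.
\end{equation}

\begin{theorem}[\cite{CCMW}]\label{equations}
$\Psi$ is a NTF wavelet if and only if $\sum_{j\in\mathbb Z}G^j_\alpha=\delta_{\alpha,0}$ a.e., for every $\alpha\in\Rn$.
\end{theorem}

Two measurable sets are translation congruent (dilation congruent) if, up to null sets, one can be cut into countably many measurable pieces which, after integer translations (after applying powers of $B$), partition the other. A wavelet set is a set whose integer translates tile $\Rn$ and whose $B$-dilates also tile $\Rn$.

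\begin{theorem}[{\cite[Theorem 1]{DLS}}]\label{dls}
Let $E,F\subset\Rn$ be bounded measurable sets. Suppose that $E$ contains a neighborhood of $0$, and that $F$ has nonempty interior and is bounded away from $0$. Then some measurable set is both translation congruent to $E$ and dilation congruent to $F$.
\end{theorem}

\section{\label{gramian}The dual Gramian}
Since $V_0$ may be invariant under no lattice, we need a dual Gramian that does not refer to one. It is provided by the almost periodic functions used by Laugesen \cite{La} and by Hern\'andez, Labate and Weiss \cite{HLW}. Let $\mathcal D$ be the dense subspace of those $f\in\ltworn$ for which $\widehat f$ is bounded and has compact support in $\Rn\setminus\{0\}$.

\begin{definition}
Let $(K_\alpha)_{\alpha\in\Rn}$ be measurable functions, all but countably many of them zero, such that $\sum_\alpha\int_{E\cap(E-\alpha)}|K_\alpha|<\infty$ for every compact $E\subset\Rn\setminus\{0\}$. We call $(K_\alpha)$ the dual Gramian of a bounded operator $P$ if
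\begin{equation}\label{kernel}
\ip{Pf}{g}=\sum_\alpha\int_{\Rn}K_\alpha(\xi)\widehat f(\xi+\alpha)\overline{\widehat g(\xi)}\,d\xi,\quad(f,g\in\mathcal D).
\end{equation}
\end{definition}

\begin{lemma}\label{unique}
Suppose $P$ has the dual Gramian $(K_\alpha)$.
\begin{enumerate}
\item Each $K_\alpha$ is determined a.e.\ by $P$.
\item $P$ commutes with $T_x$ if and only if $x\in\{\alpha\,|\,K_\alpha\neq0\}^*$.
\item If $P\geq0$ then $K_0\geq0$, and $K_0=0$ only if $P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_\alpha$ be the integral in \eqref{kernel}. Then
$$w(x):=\ip{PT_xf}{T_xg}=\sum_\alpha c_\alpha e^{-2\pi i\ip{x}{\alpha}},$$
and the series converges absolutely. So $c_\alpha$ is the limit of the averages of $w(x)e^{2\pi i\ip{x}{\alpha}}$ over large cubes. Taking $\widehat g=\chi_E$ and $\widehat f=\chi_{E+\alpha}$, with $E$ compact and avoiding $0$ and $-\alpha$, gives (i).

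The operator $T_x^*PT_x$ has the dual Gramian $(e^{-2\pi i\ip{x}{\alpha}}K_\alpha)$, so (ii) follows from (i).

For (iii) take $g=f$. Then $w\geq0$, so $|c_\alpha|\leq c_0=\int K_0|\widehat f|^2$ for all $\alpha$. Hence $K_0\geq0$, and $K_0=0$ implies $\ip{Pf}{f}=0$ on $\mathcal D$.
\end{proof}

\begin{lemma}\label{lattice}
Let $\Gamma$ be a lattice and $\Phi$ a countable family in $\ltworn$ with $\sum_\varphi|\widehat\varphi|^2$ bounded. Put
$$K_\alpha(\xi)=\frac{\chi_{\Gamma^*}(\alpha)}{|\Gamma|}\sum_{\varphi\in\Phi}\widehat\varphi(\xi)\overline{\widehat\varphi(\xi+\alpha)}.$$
For $f,g\in\mathcal D$, the right side of \eqref{kernel} equals $\sum_{\varphi,\gamma}\ip{f}{T_\gamma\varphi}\ip{T_\gamma\varphi}{g}$. In particular, if $\{T_\gamma\varphi\}$ is a Bessel family, then $(K_\alpha)$ is the dual Gramian of its frame operator.
\end{lemma}

\begin{proof}
For $f=g$ and a single $\varphi$, this is Parseval's identity for the $\Gamma^*$-periodization of $\widehat f\,\overline{\widehat\varphi}$. Only finitely many $\alpha$ contribute, so we may sum over $\varphi$ by dominated convergence. Then polarize.
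\end{proof}

For a NTF wavelet $\Psi$, let $R$ be the frame operator of $\{D_A^jT_k\psi\,|\,j<0,k\in\Zn,\psi\in\Psi\}$. Then $0\leq R\leq P_{V_0}$ and $\ker R=V_0^\perp$. Since $I-R$ is the frame operator of the scales $j\geq0$, we have $R=P_{V_0}$ exactly when $W_j\perp V_0$ for all $j\geq0$. Thus
\begin{equation}\label{semi}
R=P_{V_0}\quad\Longleftrightarrow\quad\Psi\text{ is semi-orthogonal}.
\end{equation}

\begin{proposition}\label{gramR}
The operator $R$ has the dual Gramian $G_\alpha:=\sum_{j\geq1}G^j_\alpha$.
\end{proposition}

\begin{proof}
We have $D_A^{-j}T_k\psi=T_{A^jk}D_A^{-j}\psi$. By lemma \ref{lattice} for the lattice $A^j\Zn$, the frame operator of the scale $-j$ has the dual Gramian $(G^j_\alpha)$. It remains to see that the sum over $j$ converges absolutely.

Let $E\subset\Rn\setminus\{0\}$ be compact. The sets $B^{-j}[0,1)^n$, $j\geq1$, lie in a fixed ball, so comparing volumes gives $\#(\Zn\cap B^j(E-E))\leq Cb^j$. Also $2|G^j_\alpha(\xi)|\leq G^j_0(\xi)+G^j_0(\xi+\alpha)$. Therefore
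$$\sum_{j\geq1}\sum_\alpha\int_{E\cap(E-\alpha)}|G^j_\alpha|\leq C\sum_{j\geq1}b^j\int_EG_0^j=C\sum_{j\geq1}\sum_{\psi\in\Psi}\int_{B^jE}|\widehat\psi|^2.$$
This is finite because the sets $B^jE$ have bounded overlap.
\end{proof}

We write
$$\sigma(\xi)=G_0(\xi)=\sum_{\psi\in\Psi}\sum_{j\geq1}|\widehat\psi(B^j\xi)|^2,\qquad D^\Gamma_\Psi(\xi)=\sum_{\lambda\in\Gamma^*}\sigma(\xi+\lambda).$$
For $\Gamma=\Zn$, the second function is the usual dimension function $D_\Psi$. It is always finite a.e., since $\int\sigma=\sum_\psi\|\psi\|^2/(b-1)$. By theorem \ref{equations},
\begin{equation}\label{monotone}
\sigma(B^{-j}\xi)\text{ increases to }1\text{ as }j\to\infty,\quad\text{for a.e. }\xi.
\end{equation}

\section{\label{invariance}The invariance group}
In this section we find the possible sets
$$\Sigma(\Psi)=\{\alpha\in\Rn\,|\,G_\alpha\text{ is not zero a.e.}\}$$
as far as they matter for invariance. By lemma \ref{unique}, the translations that commute with $R$ form the group $\Sigma(\Psi)^*$.

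\begin{definition}
A string is a set $\{k,Bk,\dots,B^{r-1}k\}$ with $r\geq1$, $k\in\Zn$ and $B^rk\in\Zn$. It is simple if $B^ik\notin\Zn$ for $0<i<r$. The union of all strings is denoted by $\Sigma_A$.
\end{definition}

Every string is a union of simple strings. A vector $\alpha$ lies in $\Sigma_A$ if and only if $B^{-i}\alpha\in\Zn$ and $B^j\alpha\in\Zn$ for some $i\geq0$ and $j\geq1$. Condition \eqref{noreturn} says that $\Sigma_A\subset\Zn$.

\begin{proposition}\label{support}
{\bf [Support]} For every NTF wavelet, $\Sigma(\Psi)$ is a union of strings.
\end{proposition}

\begin{proof}
The set $\{0\}$ is a string. Let $0\neq\alpha\in\Sigma(\Psi)$. By theorem \ref{equations},
$$G_\alpha=\sum_{j\geq1}G^j_\alpha=-\sum_{j\leq0}G^j_\alpha.$$
By \eqref{Gj}, $B^j\alpha\in\Zn$ for some $j\geq1$ and for some $j\leq0$. So $\alpha$ lies in a simple string $\{k,\dots,B^{r-1}k\}$. For every vector $\eta$ we have $G_\eta(\xi)=G^1_\eta(\xi)+G_{B\eta}(B\xi)$, and $G^1_\eta=0$ if $B\eta\notin\Zn$. Hence $G_{B^ik}(B^i\xi)=G_k(\xi)$ for $0\leq i<r$, and the whole string lies in $\Sigma(\Psi)$.
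\end{proof}

\begin{proposition}\label{finite}
{\bf [Finiteness]} The group generated by $\Sigma_A$ is finitely generated. If $A$ is rational, it is a lattice contained in $\mathbb Q^n$.
\end{proposition}

\begin{proof}
Define $\pi:\mathbb Z[z,z^{-1}]^n\to\Rn$ by $\pi(\sum_jz^jk_j)=\sum_jB^jk_j$. Its kernel is a submodule over the Noetherian ring $\mathbb Z[z,z^{-1}]$, so it has finitely many generators $\rho_l$. We may assume that they involve only the powers $z^0,\dots,z^d$.

Let $\alpha\in\Sigma_A$. Then $\alpha=\pi(u)=\pi(v)$, where $u$ involves only negative powers of $z$ and $v$ only nonnegative ones. Write $v-u=\sum_l(c_l^++c_l^-)\rho_l$, with $c_l^+\in\mathbb Z[z]$ and $c_l^-\in z^{-1}\mathbb Z[z^{-1}]$. Then
$$v-\sum_lc_l^+\rho_l=u+\sum_lc_l^-\rho_l.$$
The left side has no negative powers and the right side has none above $z^d$. Applying $\pi$ gives $\alpha\in\Zn+B\Zn+\dots+B^d\Zn$, which proves the first claim.

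If $A$ is rational, this sum is a lattice in $\mathbb Q^n$, and $\Sigma_A$ contains the lattice $\Zn\cap B^{-1}\Zn$.
\end{proof}

Next we show that every string occurs. We mix two small pieces of a wavelet set by a rotation. Constructions of this kind come from the interpolation of wavelet sets in \cite{DL} and were used for real dilations in \cite{BS}.

\begin{proposition}\label{construct}
{\bf [Realization]}
\begin{enumerate}
\item If $\Sigma$ is a finite union of strings, there is an orthonormal wavelet $\{\psi\}$ with $\Sigma(\{\psi\})=\{0\}\cup\Sigma\cup(-\Sigma)$.
\item If $\Gamma$ is a lattice and $\Sigma_A\not\subset\Gamma^*$, there is an orthonormal wavelet $\{\psi\}$ such that $D^\Gamma_\psi\in\frac12+\mathbb Z$ on a set of positive measure.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $\Sigma\setminus\{0\}$ as a union of simple strings $\{k_l,\dots,B^{r_l-1}k_l\}$ with $k_l\neq0$, $1\leq l\leq N$. Choose $x_1,\dots,x_N$ so that the $2N$ points
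$$x_l,\qquad B^{r_l}(x_l+k_l)$$
lie outside $\Zn$, are distinct modulo $\Zn$, and belong to distinct $B$-orbits. Since $k_l\neq0$ and $B^j-I$ is invertible for $j\neq0$, this excludes only countably many proper affine subspaces of $(\Rn)^N$.

Let $E_l$ be a small closed ball around $x_l$, and let $Q$ be the union of the $2N$ pieces $E_l$ and $B^{r_l}(E_l+k_l)$. If the balls are small enough, the pieces are disjoint, $Q$ misses $\Zn$, and $Q$ has disjoint integer translates and disjoint $B$-dilates. Indeed, only finitely many translates and dilates can come near $Q$. For small balls we may also apply theorem \ref{dls} to
$$[-\tfrac12,\tfrac12)^n\setminus(Q+\Zn)\qquad\text{and}\qquad(B\Omega\setminus\Omega)\setminus\bigcup_{j\in\mathbb Z}B^jQ.$$
This gives a set $Q'$, disjoint from $Q$, such that $Q\cup Q'$ is a wavelet set. Define
$$\widehat\psi=\chi_{Q'}+\frac1{\sqrt2}\sum_{l=1}^N\Big(\chi_{E_l}+\chi_{E_l+k_l}-\chi_{B^{r_l}E_l}+\chi_{B^{r_l}(E_l+k_l)}\Big).$$

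The set $E_l+k_l$ is a nontrivial integer translate of the piece $E_l$ and a nontrivial dilate of the piece $B^{r_l}(E_l+k_l)$. For $B^{r_l}E_l$ the two pieces exchange roles. So all the sets in the formula are essentially disjoint, and $|\widehat\psi|^2$ sums to $1$ over almost every coset of $\Zn$ and over almost every $B$-orbit.

Moreover, $\widehat\psi$ is nonzero at two points of one coset only in two cases. They are the pair $\{x,x+k_l\}$, where the product of the values is $\frac12$, and the pair $B^{r_l}\{x,x+k_l\}$, where it is $-\frac12$; here $x\in E_l$. Let $\alpha\neq0$. Then all $G^j_\alpha(\xi)$ vanish unless
$$\{\xi,\xi+\alpha\}=B^i\{x,x+k_l\}$$
for some $l$, $i\in\mathbb Z$ and $x\in E_l$, which are then unique. In that case the nonzero terms are $G^{-i}_\alpha(\xi)=\frac12$ and $G^{r_l-i}_\alpha(\xi)=-\frac12$. They cancel, so $\{\psi\}$ is a NTF wavelet by theorem \ref{equations}. It is orthonormal because $\|\psi\|=1$. The sum of the terms with $j\geq1$ is nonzero exactly when $0\leq i<r_l$. This proves (i).

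(ii) Take a simple string $\{k,\dots,B^{r-1}k\}$ with an element $B^ik\notin\Gamma^*$, and make the construction with $N=1$. Then $\sigma=\frac12$ on the $2r$ sets $B^hE_1$ and $B^h(E_1+k)$, $0\leq h<r$, and $\sigma\in\{0,1\}$ elsewhere.

We may choose $x_1$ so that $B^ix_1$ is not congruent modulo $\Gamma^*$ to any of the other $2r-1$ points $B^hx_1$, $B^h(x_1+k)$. For $h\neq i$ this is possible because $B^h-B^i$ is invertible, and for $h=i$ it holds because $B^ik\notin\Gamma^*$. If $E_1$ is small, then for a.e.\ $\xi\in B^iE_1$ exactly one term of $D^\Gamma_\psi(\xi)$ equals $\frac12$. The other terms are integers and the sum is finite.
\end{proof}

\begin{theorem}\label{groups}
For a subgroup $H$ of $\Rn$, the following are equivalent:
\begin{enumerate}
\item $H=\{x\,|\,T_xV_0=V_0\}$ for some semi-orthogonal wavelet;
\item the same holds for some orthonormal wavelet with one generator;
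\item $H=\Sigma^*$ for some union of strings $\Sigma$.
\end{enumerate}
In particular, $\Sigma_A^*$ is the smallest group that occurs.
\end{theorem}

\begin{proof}
For a semi-orthogonal wavelet, the group in (i) is $\Sigma(\Psi)^*$, by \eqref{semi} and lemma \ref{unique}. So (i) implies (iii) by proposition \ref{support}.

Assume (iii). By proposition \ref{finite}, finitely many of the strings in $\Sigma$ generate the same group as $\Sigma$. Proposition \ref{construct}(i), applied to these strings, gives (ii). Clearly (ii) implies (i).
\end{proof}

\begin{remark}
If $A$ is an integer matrix, each point of $\Zn$ is a string. So every closed group $H\supset\Zn$ occurs. Invariance under the particular groups $A^{-r}\Zn$ was studied by Weber \cite{Web2} and Behera \cite{Be}.
\end{remark}

\section{\label{local}Scaling functions and the local trace function}
We first treat one wavelet and one lattice, and then deduce the main theorem.

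\begin{definition}
Let $\Psi$ be a NTF wavelet and $\Gamma$ a lattice. A countable family $\Phi\subset\ltworn$ is a family of scaling functions for $\Psi$ over $\Gamma$ if
$$\{T_\gamma\varphi\,|\,\gamma\in\Gamma,\varphi\in\Phi\}\cup\{D_A^jT_k\psi\,|\,j\geq0,k\in\Zn,\psi\in\Psi\}$$
is a NTF for $\ltworn$.
\end{definition}

Equivalently, the frame operator of $\{T_\gamma\varphi\}$ is $R$. For semi-orthogonal $\Psi$ this means that $\Phi$ is a NTF generator for $V_0$, as in \cite{Dut}. For $\Gamma=\Zn$ these are the nonhomogeneous tight framelets studied by Han \cite{Han}.

\begin{theorem}\label{scaling}
A NTF wavelet $\Psi$ has scaling functions over $\Gamma$ if and only if $\Sigma(\Psi)\subset\Gamma^*$. In that case $V_0$ is $\Gamma$-invariant, and a countable $\Phi\subset\ltworn$ is a family of scaling functions if and only if, for every $\lambda\in\Gamma^*$ and a.e.\ $\xi$,
\begin{equation}\label{scalingeq}
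\frac1{|\Gamma|}\sum_{\varphi\in\Phi}\widehat\varphi(\xi)\overline{\widehat\varphi(\xi+\lambda)}=\sum_{\psi\in\Psi}\ \sum_{\substack{j\geq1\\ B^j\lambda\in\Zn}}\widehat\psi(B^j\xi)\overline{\widehat\psi(B^j(\xi+\lambda))}.
\end{equation}
\end{theorem}

\begin{proof}
If $\Phi$ is a family of scaling functions, lemma \ref{lattice} and proposition \ref{gramR} give two expressions for the dual Gramian of $R$. They agree by lemma \ref{unique}(i). This yields both $\Sigma(\Psi)\subset\Gamma^*$ and \eqref{scalingeq}.

Now let $\Sigma(\Psi)\subset\Gamma^*$. Then $R$ commutes with every $T_\gamma$, so $V_0=(\ker R)^\perp$ is $\Gamma$-invariant. If $\Phi_0$ is a NTF generator for $\ltworn$, the $\Gamma$-translates of the family $R^{1/2}\Phi_0$ have frame operator $R$. So scaling functions exist.

Finally, suppose also that $\Phi$ satisfies \eqref{scalingeq}. The case $\lambda=0$ gives $\sum_\varphi|\widehat\varphi|^2\leq|\Gamma|$. By lemma \ref{lattice},
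$$\sum_{\varphi,\gamma}|\ip{f}{T_\gamma\varphi}|^2=\ip{Rf}{f},\quad(f\in\mathcal D).$$
By density and Fatou's lemma, $\{T_\gamma\varphi\}$ is a Bessel family, and its frame operator is $R$.
\end{proof}

\begin{theorem}\label{trace}
Let $\Psi$ be a NTF wavelet, $\Gamma$ a lattice, and $V$ the smallest $\Gamma$-invariant space containing $V_0$.
\begin{enumerate}
\item $D^\Gamma_\Psi\leq\dim^\Gamma_V$ a.e. Equality holds a.e.\ if and only if $\Psi$ is semi-orthogonal and $V=V_0$.
\item Suppose equality holds. For $\psi\in\Psi$, $j\geq1$ and each coset $C$ of $\Gamma^*\cap B^{-j}\Zn$ in $\Gamma^*$, let
$$f^{j,C}_\psi(\xi)=\big(\chi_C(\lambda)\widehat\psi(B^j(\xi+\lambda))\big)_{\lambda\in\Gamma^*}.$$
For a.e.\ $\xi$ these vectors form a NTF for the fiber $J(\xi)$ of $V_0$, and for every positive operator $T$ on $l^2(\Gamma^*)$,
$$\tau^\Gamma_{V_0,T}(\xi)=\sum_{\psi,j,C}\ip{Tf^{j,C}_\psi(\xi)}{f^{j,C}_\psi(\xi)}.$$
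\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be the range function of $V$. By theorem \ref{fibers} and lemma \ref{lattice}, $P_V$ has a dual Gramian $(K_\alpha)$, and
\begin{equation}\label{entries}
\ip{J(\xi)\delta_\mu}{\delta_\lambda}=K_{\mu-\lambda}(\xi+\lambda),\quad(\lambda,\mu\in\Gamma^*).
\end{equation}
In particular $\dim^\Gamma_V(\xi)=\sum_\lambda K_0(\xi+\lambda)$.

(i) Since $P_V-R\geq0$, lemma \ref{unique}(iii) gives $\sigma\leq K_0$, and the inequality follows. As $D^\Gamma_\Psi$ is finite a.e., equality means $\sigma=K_0$ a.e. By the same lemma this means $R=P_V$. Now use $R\leq P_{V_0}\leq P_V$ and \eqref{semi}.

(ii) Here $K_\alpha=G_\alpha$. The squared norms of the vectors $f^{j,C}_\psi(\xi)$ add up to $D^\Gamma_\Psi(\xi)<\infty$, so they form a Bessel family. By \eqref{Gj}, the $(\lambda,\mu)$ entry of its frame operator is $G_{\mu-\lambda}(\xi+\lambda)$. By \eqref{entries} this operator is $J(\xi)$. Multiplying by $T$ and taking the trace gives the formula.
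\end{proof}

If $A$ is an integer matrix and $\Gamma=\Zn$, there is only one coset $C$, and the condition $B^j\lambda\in\Zn$ in \eqref{scalingeq} always holds. We then recover \cite[Theorems 6.2(ii),(iii) and 6.4]{Dut}.

\begin{theorem}\label{main}
Let $A$ be a real expansive matrix and $\Gamma$ a lattice. The following are equivalent:
\begin{enumerate}
\item $\Sigma_A\subset\Gamma^*$;
\item every NTF wavelet has scaling functions over $\Gamma$, and they are exactly the solutions of \eqref{scalingeq};
\item for every semi-orthogonal wavelet, $V_0$ is $\Gamma$-invariant and $D^\Gamma_\Psi=\dim^\Gamma_{V_0}$ a.e.;
\item for every orthonormal wavelet $\{\psi\}$, the space $V_0$ is $\Gamma$-invariant;
\item for every orthonormal wavelet $\{\psi\}$, the function $D^\Gamma_\psi$ is integer valued a.e.
\end{enumerate}
For $\Gamma=\Zn$, condition \textup{(i)} is \eqref{noreturn}.
\end{theorem}

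\begin{proof}
Proposition \ref{support} and theorem \ref{scaling} show that (i) implies (ii). Theorems \ref{scaling} and \ref{trace} show that (ii) implies (iii), which contains (iv). By theorem \ref{trace}, (iv) implies (v). By proposition \ref{construct}(ii), (v) implies (i).
\end{proof}

\begin{corollary}\label{rational}
If $A$ is rational, then $\Sigma_A^*$ is a lattice, and it is the largest lattice for which the statements of theorem \ref{main} hold.
\end{corollary}

\begin{proof}
It is a lattice by proposition \ref{finite}, and (i) is equivalent to $\Gamma\subset\Sigma_A^*$.
\end{proof}

\begin{remark}
Let $n=1$ and $A=a$. If $a=p/q$ in lowest terms and $k,a^rk\in\mathbb Z$, then $q^r$ divides $k$, so \eqref{noreturn} holds. It also holds if no positive power of $a$ is rational. In the remaining case, for instance $a=\sqrt2$, some string contains two incommensurable numbers $k$ and $ak$. Then there is an orthonormal wavelet whose $V_0$ is invariant under no nonzero translation.

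For $n=2$ consider the rational matrix
$$B=\begin{pmatrix}0&1/2\\4&0\end{pmatrix},\qquad B^2=2I.$$
Here $\Sigma_A=\mathbb Z^2\cup B\mathbb Z^2$ and $\Sigma_A^*=2\mathbb Z\times\mathbb Z$. So there is an orthonormal wavelet for this dilation whose $V_0$ is not shift invariant and whose dimension function is not integer valued. Thus the shift invariance assumed in \cite{BH} is not automatic.
\end{remark}

\section{\label{multiplicity}The multiplicity function}
We now ask which multiplicity functions occur when $V_0$ is shift invariant. Put $\Lambda=\Zn\cap B^{-1}\Zn$ and, for any NTF wavelet,
$$m_\Psi(\xi)=\sum_{\lambda\in\Lambda}\sigma(\xi+\lambda).$$
This function determines $D_\Psi(\xi)=\sum_{k\in\Zn/\Lambda}m_\Psi(\xi+k)$. Summing the identity $\sigma(B^{-1}\xi)-\sigma(\xi)=\sum_\psi|\widehat\psi(\xi)|^2$ over a coset of $\Zn$ gives
\begin{equation}\label{balance}
\sum_{k\in\Zn/B\Lambda}m_\Psi(B^{-1}(\xi+k))-\sum_{k\in\Zn/\Lambda}m_\Psi(\xi+k)=\sum_{\psi\in\Psi}\sum_{k\in\Zn}|\widehat\psi(\xi+k)|^2.
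\end{equation}
If $\Psi$ has $L$ elements, the right side is at most $L$, since the integer translates of each $\psi$ have Bessel bound $1$. It equals $L$ if $\Psi$ is orthonormal.

Suppose $\Psi$ is semi-orthogonal and $V_0$ is shift invariant. Then $\Sigma(\Psi)$ is a union of strings contained in $\Zn$, so
\begin{equation}\label{inLambda}
\Sigma(\Psi)\subset\Lambda.
\end{equation}
For rational $A$, theorem \ref{trace} identifies $m_\Psi$ with the multiplicity function of $V_0$ over $\Lambda^*=\Zn+A\Zn$.

For integer $A$, the next theorem is due to \cite{BRS}. Our proof is different. We perform Gaussian elimination in every fiber, in an order that is preserved by $B$, and keep the pivots. This is analogous to passing from a polynomial ideal to its initial ideal, which preserves the Hilbert function.

\begin{theorem}\label{msf}
Let $A$ be a real expansive matrix and $\Psi$ a semi-orthogonal wavelet with $L$ elements and shift invariant $V_0$. Then there is a semi-orthogonal wavelet $\Psi'$ with at most $L$ elements, whose Fourier transforms are characteristic functions, such that $m_{\Psi'}=m_\Psi$. If $\Psi$ is orthonormal, so is $\Psi'$.

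Moreover, the functions $m_\Psi$ of orthonormal wavelets with $L$ elements and shift invariant $V_0$ are exactly the functions $\sum_{\lambda\in\Lambda}\chi_S(\cdot+\lambda)$, where $|S|<\infty$ and, up to null sets,
\begin{equation}\label{scalingset}
S\subset BS,\qquad\bigcup_{j\in\mathbb Z}B^jS=\Rn,\qquad\sum_{k\in\Zn}\chi_{BS\setminus S}(\cdot+k)=L.
\end{equation}
\end{theorem}

\begin{proof}
Take Borel representatives of the functions $\widehat\psi$. We use only countably many identities that hold a.e. So we may work on a conull Borel set $X\subset\Rn\setminus\{0\}$, invariant under $B^{\pm1}$ and integer translations, on which they all hold.

Each $\xi\neq0$ has a unique form $B^j\zeta$ with $\zeta\in B\Omega\setminus\Omega$. Order the points lexicographically by $(j,\zeta_1,\dots,\zeta_n)$. This Borel total order $\prec$ is preserved by $B$, and each set $\{\eta\,|\,\eta\prec\xi\}$ is bounded.

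For $\xi\in X$ define a vector in $l^2(\Psi\times\{1,2,\dots\}\times\Rn/\Zn)$ by
$$\kappa(\xi)=\sum_{\psi\in\Psi}\sum_{j\geq1}\widehat\psi(B^j\xi)\,\delta_{(\psi,\,j,\,B^j\xi+\Zn)}.$$
Then $\ip{\kappa(\xi)}{\kappa(\xi+\alpha)}=G_\alpha(\xi)$. By \eqref{inLambda}, vectors belonging to different cosets of $\Lambda$ are orthogonal. Also $\kappa(B\xi)=\Theta\kappa(\xi)$, where $\Theta$ is the backward shift in the index $j$. Let
$$S=\big\{\xi\in X\,\big|\,\kappa(\xi)\notin\operatorname{span}\{\kappa(\eta)\,|\,\eta\in\xi+\Lambda,\ \eta\prec\xi\}\big\}.$$
Each of these spans involves finitely many vectors. So membership in $S$ is decided by ranks of finite Gram matrices, and $S$ is a Borel set. We check three properties.

First, $S\subset BS$. Indeed, let $\xi\in X\setminus S$ and write $\kappa(\xi)=\sum c_\eta\kappa(\eta)$ with $\eta\prec\xi$. Applying $\Theta$ gives $\kappa(B\xi)=\sum c_\eta\kappa(B\eta)$, with $B\eta\prec B\xi$. By orthogonality we may delete the terms with $B\eta\notin B\xi+\Lambda$. Hence $B\xi\notin S$.

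Second, $\bigcup_jB^jS=X$. For $\xi\in X$ and large $j$, the point $B^{-j}\xi$ is the least element of its coset of $\Lambda$, and $\kappa(B^{-j}\xi)\neq0$ by \eqref{monotone}. So $B^{-j}\xi\in S$.

Third, the number of points of $S$ in $\xi+\Lambda$ is the rank of the Gram matrix of $(\kappa(\xi+\lambda))_{\lambda\in\Lambda}$. By \eqref{entries} and \eqref{inLambda}, the projection $J(\xi)$ on $l^2(\Zn)$ is block diagonal with respect to the cosets of $\Lambda$, and this Gram matrix is one of its blocks. Its rank therefore equals its trace, that is,
\begin{equation}\label{count}
\sum_{\lambda\in\Lambda}\chi_S(\xi+\lambda)=m_\Psi(\xi).
\end{equation}
In particular $|S|=\int\sigma<\infty$.

Put $E=BS\setminus S$. Since $|B^{-j}S|\to0$, the $B$-dilates of $E$ tile $\Rn$, and $S=\bigcup_{j\geq1}B^{-j}E$ up to a null set. By \eqref{count}, $\sum_k\chi_E(\xi+k)$ is the left side of \eqref{balance}. So it is at most $L$, and it equals $L$ in the orthonormal case.

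Let $E_l$ consist of the $l$-th point of $E$, in the order $\prec$, from each coset of $\Zn$ that has one. The integer translates of $E_l$ are disjoint, and they tile $\Rn$ in the orthonormal case. So the functions $e^{-2\pi i\ip{k}{\cdot}}\chi_{E_l}$, $k\in\Zn$, form a NTF, respectively an orthonormal basis, for $L^2(E_l)$. Thus $\widehat{\psi'_l}=\chi_{E_l}$ defines a wavelet $\Psi'$ of the required kind. Its function $\sigma$ is $\chi_S$, so $m_{\Psi'}=m_\Psi$.

The same splitting of $BS\setminus S$ turns any set $S$ of finite measure satisfying \eqref{scalingset} into an orthonormal wavelet with $V_0=\{f\,|\,\widehat f=0\text{ off }S\}$. This proves the last assertion.
\end{proof}

\section{\label{consistency}The consistency equation}
In this section $A$ is rational, so $\Lambda$ is a lattice. Put $q=[\Zn:\Lambda]$ and $p=[\Zn:B\Lambda]=bq$. Then $A$ is an integer matrix exactly when $q=1$. For an orthonormal wavelet with $L$ elements and shift invariant $V_0$, the function $m=m_\Psi$ has the following properties a.e.:
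\begin{itemize}
\item[(C1)] $m$ is $\Lambda$-periodic, locally integrable, and takes values in $\{0,1,2,\dots\}$;
\item[(C2)] $\sum_{k\in\Zn/B\Lambda}m(B^{-1}(\xi+k))-\sum_{k\in\Zn/\Lambda}m(\xi+k)=L$;
\item[(C3)] $\liminf_{j\to\infty}m(B^{-j}\xi)\geq1$;
\item[(C4)] $\sum_{\lambda\in\Lambda}\chi_\Delta(\xi+\lambda)\geq m(\xi)$, where $\Delta=\{\xi\,|\,m(B^{-j}\xi)\geq1\text{ for all }j\geq0\}$.
\end{itemize}
They follow from theorem \ref{msf}, since $S\subset\Delta$; compare \cite{BH}. For integer $A$, every function with these four properties is the dimension function of an orthonormal wavelet with $L$ elements \cite{BRS}. We show that integer matrices are the only rational ones for which this is true for all $L$. Our examples satisfy $m\geq1$ everywhere, so (C3) and (C4) hold trivially.

\begin{theorem}\label{counter}
Let $A$ be a rational expansive matrix that is not an integer matrix. For every sufficiently large $L$ there is a function $m\geq1$ that satisfies \textup{(C1)--(C4)} and is not equal to $m_\Psi$ for any NTF wavelet $\Psi$. If $A$ maps no lattice into itself, in particular if $n=1$, this holds for every $L>p-q$.
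\end{theorem}

We view (C2) as a conservation law on a directed graph. The vertices are the points of $\TT=\Rn/\Zn$ and the edges are the points of $\EE=\Rn/\Lambda$. They carry Lebesgue measure, of total mass $1$ and $q$. The edge $e=\xi+\Lambda$ has tail $t(e)=\xi+\Zn$ and head $h(e)=B\xi+\Zn$, and we call $t(e)$ a predecessor of $h(e)$. Each vertex has $p$ incoming and $q$ outgoing edges. Condition (C2) reads
$$\sum_{h(e)=v}m(e)-\sum_{t(e)=v}m(e)=L.$$
For measurable $f\geq0$ on $\EE$, a change of variables gives
\begin{equation}\label{jacobian}
\int_\TT\sum_{t(e)=v}f(e)\,dv=\int_\EE f,\qquad\int_\TT\sum_{h(e)=v}f(e)\,dv=b\int_\EE f.
\end{equation}
A selection is a Borel map $s:\TT\to\EE$ with $h(s(v))=v$. The edges in $s(\TT)$ are called selected, and we put $\beta=t\circ s$.

\begin{lemma}\label{flow}
Let $s$ be a selection and $c=L-(p-q)\geq1$. Then $\int_\TT\#\beta^{-j}(v)\,dv=b^{-j}$ for $j\geq0$. If $\nu(v)=\sum_{j\geq0}\#\beta^{-j}(v)$, then
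\begin{equation}\label{example}
m(e)=1+c\,\chi_{s(\TT)}(e)\,\nu(h(e))
\end{equation}
satisfies \textup{(C1)--(C4)}.
\end{lemma}

\begin{proof}
For $u\geq0$ on $\TT$, apply \eqref{jacobian} to $f=\chi_{s(\TT)}\,u\circ h$. It gives $\int_\TT\sum_{\beta(w)=v}u(w)\,dv=b^{-1}\int_\TT u$. The first claim follows by induction, so $m$ is integrable. The sum of $m$ over the edges entering $v$ is $p+c\nu(v)$. The sum over the edges leaving $v$ is
$$q+c\sum_{\beta(w)=v}\nu(w)=q+c(\nu(v)-1).$$
Their difference is $L$.
\end{proof}

The choice of $s$ depends on the lattices $\Pi_M=\Zn+B\Zn+\dots+B^M\Zn$. If they keep growing, we can make the backward paths merge very quickly.

\begin{lemma}\label{merge}
Suppose $\Pi_M\neq\Pi_{M+1}$ for all $M\geq0$. Then there are a selection $s$ and Borel sets $Y_j\subset\TT$ such that $Y_0=\TT$, $\beta(Y_j)\subset Y_{j+1}$ and $\sum_{j\geq0}b^j|Y_j|<\infty$.
\end{lemma}

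\begin{proof}
The $M$-fold predecessors of $\xi+\Zn$ are the classes of the points of $B^{-M}\xi+B^{-M}\Pi_M$. Since $[\Pi_M:\Zn]\geq2^M$, the lattice $B^{-M}\Pi_M$ has covolume at most $(2b)^{-M}$. Let $Q_M\subset\TT$ be the image of a fundamental parallelepiped of this lattice. Then $|Q_M|\leq(2b)^{-M}$, and every vertex has an $M$-fold predecessor in $Q_M$.

For each $v$ choose, in a Borel way, successive predecessors $\gamma^M_1(v),\dots,\gamma^M_M(v)$, the last one in $Q_M$. The map $\gamma^M_i$ is affine with linear part $B^{-i}$ on each of finitely many Borel pieces. Hence $|\gamma^M_i(U)|\leq b^{-i}|U|$ for every Borel set $U$.

Fix an integer $K\geq2$ with $b^{1/(K-1)}\leq\sqrt2$. Put $M_r=K^r$, $j_0=0$ and $j_r=M_1+\dots+M_r$. Define $U_0=\TT$ and
$$U_{j_r+i}=\gamma_i^{M_{r+1}}(U_{j_r}),\quad(r\geq0,\ 1\leq i\leq M_{r+1}).$$
Every point of $U_j$ has a predecessor in $U_{j+1}$. For $r\geq1$ and $j_r\leq j<j_{r+1}$,
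$$b^j|U_j|\leq b^{j_r}|Q_{M_r}|\leq b^{j_{r-1}}2^{-M_r}\leq2^{-K^r/2},$$
because $j_{r-1}\leq K^r/(K-1)$. There are $K^{r+1}$ such $j$, so $\sum_jb^j|U_j|<\infty$.

Let $\ell(v)=\sup\{j\,|\,v\in U_j\}$. Each $v$ has a predecessor $w$ with $\ell(w)\geq\ell(v)+1$. If $\ell(v)=\infty$, this holds because $v$ has only finitely many predecessors. Choose $s$ so that $\beta(v)$ is such a predecessor, and put $Y_j=\{\ell\geq j\}=\bigcup_{i\geq j}U_i$. Then $\beta(Y_j)\subset Y_{j+1}$, and
$$\sum_jb^j|Y_j|\leq\frac b{b-1}\sum_ib^i|U_i|<\infty.$$
\end{proof}

\begin{proof}[Proof of theorem \ref{counter}]
We take $m$ as in \eqref{example}, for a selection to be specified, and suppose that $m=m_\Psi$. Then $m(e)=\sum_{\xi\in e}\sigma(\xi)$ for a.e.\ edge $e$, and $\sigma(\xi)\leq\sigma(B^{-1}\xi)$. Let $C\subset\Rn$ be the union of the selected edges. Recall that $m=1$ on all other edges.

\emph{Case 1: $\Pi_M\neq\Pi_{M+1}$ for all $M$.} Take $s$ from lemma \ref{merge} and any $c\geq1$. Fix $N\geq1$ and let $Z=\{\xi\,|\,\xi+\Zn\in Y_N\}$. Since $\beta^N(\TT)\subset Y_N$,
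\begin{equation}\label{lower}
\int_Z\sigma=\int_{Y_N}\sum_{t(e)=v}m(e)\,dv\geq\int_{Y_N}\#\beta^{-N}(v)\,dv=b^{-N}.
\end{equation}

If $\eta\in C$, then $\beta(B\eta+\Zn)=\eta+\Zn$. So for $\xi\in Z$,
$$B^{-1}\xi,\dots,B^{-i}\xi\in C\quad\Longrightarrow\quad B^{-i}\xi+\Zn\in Y_{N+i}.$$
Consider the points $\xi\in Z$ in a fixed ball such that $B^{-i}\xi\in C$ for all $i\geq1$. For large $i$, the image of the ball under $B^{-i}$ injects into $\TT$. So these points form a set of measure at most $b^i|Y_{N+i}|$, which tends to $0$.

Thus for a.e.\ $\xi\in Z$ there is a least $i\geq1$ with $\eta=B^{-i}\xi\notin C$. The edge $\eta+\Lambda$ is not selected, and its head lies in $Y_{N+i-1}$. Since $\sigma(\xi)\leq\sigma(\eta)$, and $|h^{-1}(Y)|=q|Y|$ by \eqref{jacobian},
$$\int_Z\sigma\leq\sum_{i\geq1}b^i\int_{h^{-1}(Y_{N+i-1})\setminus s(\TT)}m\leq\sum_{i\geq1}b^iq\,|Y_{N+i-1}|=p\,b^{-N}\sum_{j\geq N}b^j|Y_j|.$$
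For large $N$ this contradicts \eqref{lower}.

\emph{Case 2: $\Pi_M=\Pi_{M+1}$ for some $M$.} Then $B\Pi_M\subset\Pi_M$, so $A$ maps the lattice $\Pi_M^*$ into itself. Hence it is enough to treat large $c$. Some integer multiple $\Lambda'$ of $\Pi_M$ is a lattice with $B\Lambda'\subset\Lambda'\subset\Lambda$.

A path is a sequence of edges $e_1,\dots,e_r$ with $h(e_i)=t(e_{i+1})$. Call it an orbit path if $e_i=B^{i-1}\xi+\Lambda$ for some $\xi$ and all $i$. There are $q^{r-1}$ paths of length $r$ with $e_1=\Lambda$, and at most $[\Lambda:\Lambda']$ of them are orbit paths. As $q\geq2$, some path $e_1,\dots,e_r$ is not an orbit path. Then for every $y\in\Rn$, the edges $e_i(y)=e_i+B^{i-1}y$ also form a path that is not an orbit path.

The matrices $B^i-B^{i'}$, $i\neq i'$, are invertible. So there is a small ball $O$ such that $(i,y)\mapsto h(e_i(y))$ is injective on $\{1,\dots,r\}\times O$. Choose $s$ so that all the edges $e_i(y)$, $y\in O$, are selected.

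Let $y\in O$ and $\xi\in e_r(y)$. Only one selected edge enters each vertex. So if $B^{-1}\xi,\dots,B^{-(r-1)}\xi$ were all in $C$, we would have $B^{-i}\xi\in e_{r-i}(y)$ for all $i<r$, and the path would be an orbit path. Hence $B^{-i}\xi\notin C$ for some $1\leq i<r$. For fixed $i$, the points $B^{-i}\xi$ with $\xi\in e_r(y)$ lie in at most $p^i$ edges. Therefore, for a.e.\ $y\in O$,
$$c<m(e_r(y))=\sum_{\xi\in e_r(y)}\sigma(\xi)\leq\sum_{i=1}^{r-1}\ \sum_{\substack{\xi\in e_r(y)\\ B^{-i}\xi\notin C}}\sigma(B^{-i}\xi)\leq\sum_{i=1}^{r-1}p^i.$$
This is false when $c$ is large.
\end{proof}

\begin{remark}
Integrating (C2) gives $(b-1)\int_\EE m=L$. So a solution with $m\geq1$ requires $L\geq p-q$, and for $L=p-q$ the only one is $m=1$. Thus, when $A$ maps no lattice into itself, theorem \ref{counter} covers every $L$ for which a nonconstant solution $m\geq1$ exists. For the dilation $3/2$ it covers every $L\geq2$.
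\end{remark}

\end{document}
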